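\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ez}{\epsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Global solutions of $2$-$D$ quasilinear wave systems with multiple speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We study systems of wave equations in two space dimensions with any number of propagation speeds, coupled at the quadratic level. For quasilinear systems derived from a Lagrangian, we prove small data global existence, decay at the linear rate and linear scattering under two null conditions. The first restricts only the interaction of each speed with itself. The second is the cubic null condition, corrected by a term which comes from the quadratic coupling. An example shows that for general systems the null conditions, which suffice in three dimensions, do not suffice in two.

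\bigskip
\noindent{\bf Keywords}\ \ multiple speeds $\cdot$ null condition $\cdot$ global-in-time solutions $\cdot$ ghost weight method

\bigskip
\noindent{\bf Mathematics Subject Classifications (2010)}\ \ 35L52 $\cdot$ 35L72 $\cdot$ 35B40 $\cdot$ 35B44

\section{Introduction}\label{s1}

Let $0<c_1<\dots<c_m$ and $\Box_j=\p_t^2-c_j^2\Delta$. Consider the system in $\R^{1+2}$
\begin{equation}\label{eq}
\Box u=\p_\mu\big(\nabla_{p_\mu}\N(\p u)\big),\qquad (u,\p_tu)|_{t=1}=(u_0,u_1).
\end{equation}
Here $u=(u^1,\dots,u^m)$ takes values in $\R^n=\R^{n_1}\oplus\dots\oplus\R^{n_m}$, and $\Box u=(\Box_1u^1,\dots,\Box_mu^m)$. The function $\N(p)$ is smooth near the origin in the variable $p=(p_0,p_1,p_2)\in(\R^n)^3$, and
\[
\N(p)=\N_3(p)+\N_4(p)+O(|p|^5),
\]
with $\N_k$ homogeneous of degree $k$. This is the Euler--Lagrange system of
\[
\frac12\sum_j\big(|\p_tu^j|^2-c_j^2|\nabla u^j|^2\big)-\N(\p u).
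\]
No rotational symmetry of $\N$ is assumed.

For $\omega\in\mathbb S^1$ and $y\in\R^n$ put $\zeta_j=(-c_j,\omega)$ and $\zeta_j\otimes y=(-c_jy,\omega_1y,\omega_2y)$. For $y\in\R^{n_j}$ and $i\ne j$ let
\[
B_{ij}(\omega,y)=\nabla_{z^i}\big[\N_3(\zeta_j\otimes z)\big]\big|_{z=y}\in\R^{n_i}.
\]
Our null conditions are that, for all $j$, all $\omega\in\mathbb S^1$ and all $y\in\R^{n_j}$,
\begin{align}
\N_3(\zeta_j\otimes y)&=0,\label{N1}\\
\N_4(\zeta_j\otimes y)&=\sum_{i\ne j}\frac{|B_{ij}(\omega,y)|^2}{2(c_i^2-c_j^2)}.\label{N2}
\end{align}

In three space dimensions, the null condition of Klainerman \cite{K86} and Christodoulou \cite{C86} gives small data global existence for a single speed. For several speeds it is enough to impose it on the self-interaction of each speed. See Kovalyov \cite{Ko}, Yokoyama \cite{Yo} and Sideris--Tu \cite{ST}.

In two dimensions free waves decay only like $t^{-1/2}$, so cubic terms are critical and quadratic terms are supercritical. Alinhac \cite{Al} introduced the ghost weight to treat a scalar equation under quadratic and cubic null conditions. Later results for one speed include \cite{CLM,Zha,Yu}. Systems with several speeds and cubic nonlinearities were studied by Hoshiga and Kubo \cite{HK}. The closest earlier result is that of Hoshiga \cite{Hos}, who allowed quadratic null forms in which each component interacts with itself. We know of no result which allows general quadratic coupling between different speeds. Lei \cite[Section 1]{Lei} lists global existence under null conditions for such nonrelativistic systems in two dimensions as an open problem.

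We show that the answer is affirmative for the variational systems \eqref{eq}, and that it is negative for general systems.

\medskip
\noindent{\bf Major difficulties and key ideas.} Near the cone $r=c_jt$ the coefficients of the linearized system have size $\ez t^{-1/2}$, so the standard energy estimate allows growth like $\exp(C\ez\sqrt t)$. The ghost weight controls waves of speed at most $c_j$ there. For faster waves the cone is timelike, and the ghost term has no sign. Moreover, \eqref{N1} does not make the nonlinearity a null form, since two outgoing waves of speed $c_j$ may drive any other component.

We start from the method of Zhang \cite{Z} for the cubic Dirac equation, which builds on \cite{DLMY}. In that work a null structure which is absent from the nonlinearity appears in its pairing with the multiplier. The pairing is split into good and bad components and estimated with the ghost weight. The good components are then bounded through a potential, following Bournaveas \cite{Bo}. The same happens for \eqref{eq}. The pairing is the trilinear form of $\N_3$, and by \eqref{N1} each of its terms has a good factor. To use this for several speeds we need three more steps.

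$i)$ Near each cone we use Morawetz's dilation multiplier \cite{Mo}, tilted slightly towards $\p_t$. It is almost tangent to the cone, so it hardly sees the variation of the coefficients. Its energy controls the faster waves and the good derivatives of $u^j$, but it is indefinite on the slower waves.

$ii)$ The slower waves are estimated separately with a ghost weight. Using different multipliers for different components loses a derivative. We avoid this by applying the scalar operator $\prod_{i\ge j}\Box_i$, which filters out the other waves, and by treating low frequencies through a potential. The filter is in the spirit of Leray's separating operators \cite{Le}. This step is what allows a cone to lie between a faster and a slower one.

$iii)$ These estimates give only growth like $t^\Lambda$ at top order, but $\Lambda$ does not depend on the number of derivatives. We then gain a fixed power of $t$ each time we give up six derivatives, and reach uniform bounds after finitely many steps. Descent schemes of this kind go back to Christodoulou \cite{C07}. We also use integration along characteristics as in Lindblad \cite{Li}, and interior estimates as in \cite{KS,Lei}.

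\medskip
Let $r=|x|$, $\omega=x/r$, $\jb s=(1+s^2)^{1/2}$ and $D=\min_j\jb{r-c_jt}$. Our main result is the following.

\begin{thm}\label{thm1}
Assume \eqref{N1} and \eqref{N2}. There are an integer $N$, depending only on the speeds, and $\ez_0>0$ with the following property. If $u_0,u_1$ are smooth, supported in the unit disc, and
\[
\|u_0\|_{H^{N+1}}+\|u_1\|_{H^N}\le\ez\le\ez_0,
\]
then \eqref{eq} has a unique global smooth solution, and
\[
|\p u|\lesssim\ez\,t^{-1/2}D^{-9/16}.
\]
\end{thm}

\begin{rem}
The theorem covers the three-wave system
\[
\Box_1u^1=\p_t(\p_tu^2\p_tu^3),\qquad \Box_2u^2=\p_t(\p_tu^3\p_tu^1),\qquad \Box_3u^3=\p_t(\p_tu^1\p_tu^2).
\]
For $\N=(\p_tu^1)^2\p_tu^2+\gamma(\p_tu^1)^4$, condition \eqref{N2} reads $\gamma=c_1^2/(2(c_2^2-c_1^2))$. In general, a wave $y$ of speed $c_j$ drives a response $-B_{ij}/(c_i^2-c_j^2)$ in the $i$-th component, and this acts back on $y$ as a cubic term. Such corrections are familiar in nonlinear acoustics \cite{Za}.
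\end{rem}

\begin{rem}
By scaling, the unit disc may be replaced by any disc. We do not treat data without compact support, and we do not prove that \eqref{N2} is necessary.
\end{rem}

The solution is asymptotically free.

\begin{thm}\label{thm2}
For the solution in Theorem \ref{thm1} there are $\mathcal V_j\in L^2(\R\times\mathbb S^1;\R^{n_j})$ such that
\[
\big\|\p u^j(t)-r^{-1/2}\zeta_j\otimes\mathcal V_j(r-c_jt,\omega)\big\|_{L^2_x}\lesssim\ez\,t^{-1/32}.
\]
Moreover, there are finite energy solutions of $\Box_ju_+^j=0$ with $\|\p(u^j-u^j_+)(t)\|_{L^2_x}\to0$ as $t\to\infty$.
\end{thm}

The next system has no self-interactions and no cubic terms, so every null condition holds trivially. In three dimensions its small solutions are global \cite{Yo}. See \cite{DLW} for related systems in dimensions three and higher.

\begin{thm}\label{thm3}
Let $c>1$, and let $\varphi\ge0$ be smooth, radial, nonzero and supported in the unit disc. For $0<\ez\le1$, the smooth solution in $\R^{1+2}$ of
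\[
\p_t^2u-\Delta u=(\p_tv)^2,\qquad \p_t^2v-c^2\Delta v=(\p_tu)^2,
\]
with $u=v=0$ and $\p_tu=\p_tv=\ez\varphi$ at $t=0$, has lifespan at most $\exp(C\ez^{-4})$.
\end{thm}

\section{Preliminaries}\label{s2}

\subsection{Notation}

Greek indices run over $0,1,2$, the indices $a,b$ run over $1,2$, and these are summed when repeated. We write $C$ for constants which depend only on the speeds. We write $K$ for constants which may also depend on $\N$, on $N$ and on the number $\Lambda$ of Proposition \ref{top}. The notation $\lesssim$ hides a constant $K$. No constant depends on $\ez$ or on the parameters $T,\eta$ below.

Let $\rho=r/t$, $\omega^\perp=(-\omega_2,\omega_1)$, $\Omega=x_1\p_2-x_2\p_1$ and $S=t\p_t+r\p_r$. For a word $I$ in the operators $\p_t,\p_1,\p_2,\Omega,S-1$, let $\Gamma^I$ be the corresponding product. Put
\[
u_I=\Gamma^Iu,\qquad |f|_k=\sum_{|I|\le k}|\Gamma^If|.
\]
Then $|\p u|_k$ is comparable to $\sum_{|I|\le k}|\p u_I|$. We shall use
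\begin{equation}\label{id}
\begin{gathered}
\p_t=-\rho\p_r+t^{-1}S,\qquad \nabla=\omega\p_r+r^{-1}\omega^\perp\Omega,\\
t^2\p_t^2f=\p_r(r^2\p_rf)-2r\p_rSf+S^2f-Sf.
\end{gathered}
\end{equation}

Fix
\[
\delta=\tfrac1{16},\qquad \sigma=\tfrac1{32},\qquad \Theta=t^{-1/2}D^{-1/2-\delta},\qquad d=\tfrac1{16}\min_j(c_j-c_{j-1}),
\]
where $c_0=0$. Let $Z_j(s)=\{|\rho-c_j|\le sd\}$ and $Z_j=Z_j(4)$. When the index $j$ is fixed we write $q=r-c_jt$. Thus $D=\jb q$ in $Z_j$, while $D\ge dt$ outside $\bigcup_jZ_j(1)$.

At a point of $Z_j$, let $[p]$ be the distance from $p\in(\R^n)^3$ to the subspace $\{\zeta_j\otimes y:y\in\R^{n_j}\}$. Outside $\bigcup_j Z_j$ let $[p]=|p|$. We call $[p]$ the good part of $p$. In $Z_j$ we have
\begin{equation}\label{good}
\begin{gathered}
[\p v]\sim|(\p_t+c_j\p_r)v^j|+r^{-1}|\Omega v^j|+\sum_{i\ne j}|\p v^i|,\\
|Sv|+|\Omega v|\le C\big(t[\p v]+D|\p v|\big),
\end{gathered}
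\end{equation}
the second line because $S=t(\p_t+c_j\p_r)+q\p_r$.

\subsection{The truncated system and the vector fields}

Our energy estimate involves integrals over all times. To have a global solution at hand, we switch off the nonlinearity at late times. Fix a smooth $\chi_0:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $T\ge1$ put $\chi=\chi_0(t/T)$ and
\[
\N^T(t,p)=\chi^{-2}\N(\chi p)=\chi\N_3(p)+\chi^2\N_4(p)+O(|p|^5).
\]
This function is smooth. Until the end of Sect.~\ref{s3}, $u$ denotes the solution of
\begin{equation}\label{eqT}
\Box u=\p_\mu F^\mu,\qquad F^\mu=\nabla_{p_\mu}\N^T(t,\p u),
\end{equation}
with the data of Theorem \ref{thm1}. The linearized operator is
\[
Pv=\Box v-\p_\mu(h^{\mu\nu}\p_\nu v),\qquad h=\nabla_p^2\N^T(t,\p u).
\]
It is formally self-adjoint, since $h$ is a Hessian.

We use the standard local theory \cite{HKM,Ho}. While $\p u$ is small, there is a unique smooth solution, and it can be continued as long as $\p^2u$ is bounded. It depends continuously on $T$ on compact time intervals. It is supported in $r\le(1+2c_m)t$, where $D\le Ct$ and $\Theta\gtrsim t^{-1-\delta}$. On any fixed time interval, and for $\ez$ small, the $L^2_x$ norms of $u_I$ and $\p u_I$ are $O(\ez)$ for $|I|\le N$, uniformly in $T$.

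Call $\mathcal M(t,p)$ \emph{admissible} if it has the following three properties.
\begin{itemize}
\item It is smooth, vanishes for $t\ge2T$, and is $O(|p|^3)$.
\item All its derivatives with respect to $t\p_t$ and $p$ are bounded for small $p$, uniformly in $T$.
\item Its cubic Taylor polynomial $\mathcal M_3$ satisfies \eqref{N1} for each $t$.
\end{itemize}

\begin{lem}\label{comm}
We have $Pu_I=\p_\mu R_I^\mu$. Here $R_I\cdot p$ is a finite sum of terms
\[
\nabla_p^{l+1}\mathcal M(t,\p u)(\p u_{I_1},\dots,\p u_{I_l},p),\qquad l\ge0,
\]
with $\mathcal M$ admissible, $1\le|I_s|<|I|$ and $\sum_s|I_s|\le|I|$.
\end{lem}

\begin{proof}
Translations, rotations and the dilations $u\mapsto e^{-s}u(e^s\cdot)$ map solutions of \eqref{eqT} to solutions of a system of the same form. Its Lagrangian is obtained from $\N^T$ by translating or dilating $t$, or by rotating $(p_1,p_2)$. The derivatives of these Lagrangians in the group parameters are admissible, because \eqref{N1} holds for every $\omega$. Compose $|I|\ge1$ such maps and differentiate once in each parameter. The only nonlinear term containing $\p u_I$ is $h\p u_I$. For the empty word take $l=0$ and $\mathcal M=2\N^T-p\cdot\nabla_p\N^T$.
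\end{proof}

Let $N\ge12$ be even, let $L=N/2+4$, and put
\[
M_k(t)=\ez+\sup_{1\le s\le t}\sup_x\ \Theta^{-1}|\p u|_k(s,x).
\]
Through Sect.~\ref{ss32} we assume that $u$ exists on $[1,2T]$ and that
\begin{equation}\label{bs}
M_L(2T)\le\eta,
\end{equation}
where $\eta\le1$ is small. For $t\ge2T$, $u$ continues as a free wave. Hence every $\|u_I(t)\|_{L^2_x}$ grows at most linearly, and the spacetime integrals below converge.

\subsection{Estimates on the good components}

We write $f=\OO_l(w)$ in a region if
\[
|f|_{k-l}\lesssim M_k(t)\,w
\]
there, for all $l\le k\le N-2$ and $t\le2T$. Only $l\le6$ occurs. In Leibniz' formula all factors but one carry at most half of the derivatives, so they are controlled by \eqref{bs}. Therefore $\OO_l(w)\OO_l(w')=\OO_l(ww')$. The class $\OO_l(w)$ is also stable under multiplication by smooth functions of $\p u$ and $\chi$, and, where $\rho\ge c_1/4$, of $\rho$ and $\omega$. In particular $\p u=\OO_0(\Theta)$ and $F=\OO_0(\Theta^2)$.

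\begin{lem}\label{pt}
Let $y=\p_ru$ and $\zeta=(-\rho,\omega)$. The following statements hold for $t\le 2T$.
\begin{itemize}
\item[$i)$] $\||u|_k\|_{L^2_x}\lesssim t^{1/2}M_k(t)$ for $k\le N-2$. For $\rho\ge c_1/4$ we have $u=\OO_1(t^{-1/4})$.
\item[$ii)$] For $\rho\ge c_1/4$ and every $i$,
\[
\p u=\zeta\otimes y+\OO_2(t^{-5/4}),\qquad (c_i^2-\rho^2)y^i+\zeta_\mu F^{\mu,i}=\OO_3(t^{-5/4}).
\]
\item[$iii)$] For $\rho\ge c_1/4$ and $|\rho-c_i|\ge d$ we have $\p u^i=\OO_3(t^{-5/4}+\Theta^2)$. Everywhere, $[\p u_I]\lesssim\eta/t$ for $|I|\le L-3$.
\item[$iv)$] In $Z_j$ we have $\Box_ju^j=\OO_4(t^{-1-\delta}\Theta)$.
\end{itemize}
\end{lem}

\begin{proof}
$i)$ For $|I|\le k$ we have $\Box u_I=\p_\mu G^\mu$ with $|G|\lesssim M_k\Theta^2$. Hence $\|G\|_{L^2_x}\lesssim t^{-1/2}M_k$. By Duhamel's formula, $u_I^i$ equals
\[
\int_1^t\Big(\cos(c_i(t-s)|\nabla|)G^{0,i}+\frac{\sin(c_i(t-s)|\nabla|)}{c_i|\nabla|}\p_aG^{a,i}\Big)ds
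\]
plus the free wave with data $(u_I^i,\p_tu_I^i-G^{0,i})|_{t=1}$. By Plancherel's theorem the latter is $O(\ez\log^{1/2}(2+t))$ in $L^2_x$. This proves the first claim. The second follows from $\||\p u|_k\|_{L^2_x}\lesssim M_k$ and the standard inequality
\[
r|f(x)|^2\lesssim\sum_{s\le1}\|\Omega^sf\|_{L^2}\|\p_r\Omega^sf\|_{L^2}.
\]

$ii)$ The first claim follows from \eqref{id} and $i)$. Let $V=(c_i^2-\rho^2)y^i+\zeta_\mu F^{\mu,i}$. By \eqref{id}, equation \eqref{eqT} takes the form
\[
\p_r\big(V+2t^{-2}rSu^i+c_i^2r^{-1}u^i\big)=V_0,\qquad V_0=\OO_3(t^{-9/4}+t^{-1}\Theta^2).
\]
Indeed, $V_0$ consists of terms $t^{-2}\Gamma^Ju$ with $|J|\le2$ and $t^{-1}\Gamma^JF$ with $|J|\le1$, with coefficients depending on $\rho$ and $\omega$. Integrate from $r$ to infinity. In our region $|\cdot|_k$ is comparable to the norm built from $\p_t,\p_r,\Omega,S$. The operator $\mathcal I=\int_r^\infty dr$ commutes with the first three, and $S\mathcal I=\mathcal I(S+1)$. The support has length $O(t)$, and $\int\Theta^2dr\lesssim t^{-1}$. The claim follows.

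$iii)$ The first claim follows from $ii)$. For the second, use \eqref{good}, the identity $\p_t+c_j\p_r=t^{-1}(S-q\p_r)$, part $i)$, and
\begin{equation}\label{DT}
D\Theta/t\lesssim t^{-1-\delta}.
\end{equation}
Outside $\bigcup_j Z_j$ we simply have $\Theta\lesssim t^{-1}$.

$iv)$ Let $\N_j(z)=\N^T(t,\zeta_j\otimes z)$ and $y'=y-y^j$. In $Z_j$ we have $|\rho-c_j|_k\lesssim D/t$. So $ii)$ and \eqref{DT} give
\[
\p u=\zeta_j\otimes y+\OO_2(t^{-1-\delta}),\qquad \zeta_{j\mu}F^\mu=\nabla\N_j(y)+\OO_2(t^{-1-\delta}\Theta).
\]
By $iii)$, $y'=\OO_3(t^{-5/4}+\Theta^2)$. Using $ii)$ again, we get
\begin{equation}\label{driven}
y^i=-\frac{\chi B_{ij}(\omega,y^j)}{c_i^2-c_j^2}+\OO_3(t^{-1-\delta}),\qquad i\ne j.
\end{equation}
By \eqref{N1} and Taylor's formula,
\[
\nabla_{z^j}\N_j(y)=\chi\sum_{i\ne j}(\nabla_{y^j}B_{ij})^{\top}y^i+\chi^2\nabla_{y^j}\N_4(\zeta_j\otimes y^j)+\cdots.
\]
The omitted terms are smooth multiples of monomials of the types $y'y'$, $y'yy$ and $yyyy$. Each of them is $\OO_3(t^{-1-\delta}\Theta)$. After we insert \eqref{driven}, the two main terms cancel by the $y$-gradient of \eqref{N2}. Thus $\zeta_{j\mu}F^{\mu,j}=\OO_3(t^{-1-\delta}\Theta)$. Finally,
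\[
\p_\mu F^\mu=\p_r(\zeta_{j\mu}F^\mu)+t^{-1}(S-q\p_r)F^0+r^{-1}\omega_a^\perp\Omega F^a,
\]
and the last two terms are $\OO_1(D\Theta^2/t)$. We conclude by \eqref{DT}.
\end{proof}

The next lemma expresses the null structure of the pairing. Define the densities
\[
\E_I=\frac Dt|\p u_I|^2+[\p u_I]^2,\qquad \E=\sum_{|I|\le N}\E_I.
\]

\begin{lem}\label{pair}
Let $|I|\le N$ and $\Gamma\in\{S,\p_t\}$. Let $G$ be one of $h\p u_I$, $R_I$, $(\Gamma h)\p u_I$ and $\Gamma R_I$. Then, for every $p$,
\[
|G|\lesssim\eta\Theta|\p u|_N\lesssim\eta\E^{1/2},\qquad D\,|G\cdot p|\lesssim\eta\Big(\E+\frac Dt|p|^2+[p]^2\Big).
\]
The first estimate also holds for $G=R_I$ with $|I|=N+1$.
\end{lem}

\begin{proof}
By Lemma \ref{comm}, every term of $G$ has at least two factors $\p u_J$, all with $|J|\le N$. At most one of them has $|J|>N/2+1=L-3$. This gives the first estimate.

The terms with three or more factors are $O(\eta^2t^{-1}|\p u|_N)$. The remaining ones contribute $\mathcal M_3(\p u_J,\p u_{J'},p)$ to $G\cdot p$, where $|J|\le L-3$ and $\mathcal M_3$ is polarized. By \eqref{N1},
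\[
|\mathcal M_3(p_1,p_2,p_3)|\lesssim[p_1]|p_2||p_3|+|p_1|[p_2]|p_3|+|p_1||p_2|[p_3].
\]
Now use $[\p u_J]\lesssim\eta/t$, $|\p u_J|\lesssim\eta\Theta$ and $D\Theta\le(D/t)^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

We use the norms and the energy densities
\[
\|f\|_\lambda^2=\int_1^\infty\!\!\int_{\R^2}t^{-2\lambda}|f|^2\,dx\,dt,\qquad E^i(v)=\tfrac12\big(|\p_tv^i|^2+c_i^2|\nabla v^i|^2\big).
\]

\subsection{Ghost weight estimate for the slower waves}

The following estimate bounds the components slower than $c_j$ near the $j$-th cone. It loses no derivative, although all components are coupled through $h$.

\begin{prop}\label{ghost}
Let $j\ge2$, $\lambda\ge3$ and $\theta=\lambda/t+\jb q^{-1-2\delta}$. Let $Y$ and $H$ be smooth, vanish for $t\le\lambda+10$, and satisfy $PY=\p_\mu H^\mu$. Suppose that $Y$ is supported in $Z_j$, that $H$ is supported in $r\le Ct$, and that all derivatives of $Y$ have finite norm $\|\cdot\|_\lambda$. If $\eta$ is small, then
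\[
\sum_{i<j}\|\theta^{1/2}Y^i\|_\lambda\le K\eta\|t^{-1/2}Y\|_\lambda+C\|\theta^{-1/2}H\|_\lambda.
\]
\end{prop}

\begin{proof}
We drop the index $\lambda$, and we write $\mathcal B$ for any quantity of the form on the right. Within bounded distance of $Z_j$, and for $t\ge\lambda$, we have
\begin{equation}\label{th}
\theta\le2,\qquad \Theta\le C\theta,\qquad \theta^{-1/2}\Theta\le Ct^{-1/2}.
\end{equation}

\emph{Energy estimates.} Let $g(q)=\int_{-\infty}^q\jb s^{-1-2\delta}ds$, which is bounded. Multiply $\Box_iw^i$ by $t^{-2\lambda}e^{g}\p_tw^i$. Up to a divergence we obtain
\[
t^{-2\lambda}e^{g}\Big(\frac{2\lambda}tE^i(w)+g'(q)\big(c_jE^i(w)+c_i^2\p_tw^i\cdot\p_rw^i\big)\Big).
\]
The inner bracket is at least $(c_j-c_i)E^i(w)$. Hence, for $i<j$, the forward solution of $\Box_i\phi=f$ satisfies
\begin{equation}\label{g1}
\|\theta^{1/2}\p\phi\|\le C\|\theta^{-1/2}f\|.
\end{equation}
Now use the same multiplier on all components of $Pw$, where $w$ is supported within distance one of the support of $Y$. Since $h$ is symmetric, an integration by parts bounds its contribution by $K\eta\|\Theta^{1/2}\p w\|^2$. This is absorbed by \eqref{th}, and we get
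\begin{equation}\label{g2}
\|\theta^{1/2}\p w\|\le C\|\theta^{-1/2}Pw\|+C\sum_{i\ge j}\|\theta^{1/2}\p w^i\|.
\end{equation}

\emph{Convolution operators.} We say that a scalar convolution operator on $\R^{1+2}$ has order $s$ if its kernel is supported in the unit ball and its symbol belongs to the class $S^s$. Let $\Phi$ and $\Psi$ have orders $-1$ and $-2$. If $Q$ is a unit cube and $Q^*$ is its neighbourhood of radius $3$, then
\begin{gather*}
\|\Phi\p_\mu H^\mu\|_{L^2(Q)}\le C\|H\|_{L^2(Q^*)},\\
\|[P,\Phi]Y\|_{L^2(Q)}+\|\Psi\p_\mu(h^{\mu\nu}\p_\nu Y)\|_{L^2(Q)}\le C\|h\|_{C^6(Q^*)}\|Y\|_{L^2(Q^*)}.
\end{gather*}
The constants depend on the symbols, which will be determined by the speeds. For the commutator, cut off $h$ and $Y$ to $Q^*$ and note that $[P,\Phi]=-\p_\mu[h^{\mu\nu},\Phi]\p_\nu$. Its Fourier kernel is bounded by $C\jb{\xi-\xi'}^4|\hat h(\xi-\xi')|$, so Schur's test applies. For the term with $\Psi$, write $h\p Y=\p(hY)-(\p h)Y$.

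For $t\ge\lambda$ the weights $t^{-\lambda}$, $\theta$ and $\Theta$ vary at most by a factor $C$ on $Q^*$. Also $\|h\|_{C^6(Q^*)}\le K\eta\Theta$ by \eqref{bs}. Summing over the cubes and using \eqref{th}, we obtain
\begin{equation}\label{g3}
\|\theta^{-1/2}P\Phi Y\|+\sum_i\|\theta^{1/2}\Psi\Box_iY^i\|\le\mathcal B.
\end{equation}

\emph{High frequencies.} Let $\Pi=\prod_{i\ge j}\Box_i$, let $2\ell$ be its order, and let $\Delta'=\p_t^2+\Delta$. Let $A$ be the convolution with the radial fundamental solution of $(\Delta')^{\ell+1}$, cut off smoothly to the unit ball. It has order $-2\ell-2$, and
\[
A(\Delta')^{\ell+1}=1-A_0,
\]
where $A_0$ has a smooth kernel supported in the unit ball. Put $w_\mu=A\Pi\p_\mu Y$. The operator $A\Pi\p_\mu$ has order $-1$. For $i\ge j$, each entry of $\p w_\mu^i$ has the form $\Psi\Box_iY^i$, because $\Box_i$ divides $\Pi$. So \eqref{g2} and \eqref{g3} give
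\[
\|\theta^{1/2}\p w_\mu\|\le\mathcal B.
\]
Now fix $i<j$. Modulo $\Box_i$, we have $\Box_{i'}\equiv(c_i^2-c_{i'}^2)\Delta$ and $\Delta'\equiv(1+c_i^2)\Delta$. Hence $\Pi=\gamma_i(\Delta')^\ell+\Pi_i\Box_i$, where $\gamma_i\ne0$ and $\Pi_i$ is a differential operator of order $2\ell-2$. It follows that
\[
\sum_\mu\p_\mu w_\mu^i=\gamma_i(Y^i-A_0Y^i)+A\Delta'\Pi_i\,\Box_iY^i.
\]
The operator $A\Delta'\Pi_i$ has order $-2$. By \eqref{g3}, $\|\theta^{1/2}(Y^i-A_0Y^i)\|\le\mathcal B$.

\emph{Low frequencies.} We have $\Box_iA_0Y^i=\p_\mu f^\mu$ with $f=A_0(h\p Y+H)^i$. Since $A_0$ is smoothing, $\|\theta^{-1/2}f\|\le\mathcal B$. Let $\phi^\mu$ be the forward solution of $\Box_i\phi^\mu=f^\mu$. By uniqueness $A_0Y^i=\p_\mu\phi^\mu$. Then \eqref{g1} gives $\|\theta^{1/2}A_0Y^i\|\le\mathcal B$.
\end{proof}

\subsection{The top order energy estimate}\label{ss32}

\begin{prop}\label{top}
There is $\Lambda\ge3$, depending only on the speeds, such that for every $N$ and sufficiently small $\eta$,
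\[
\X:=\|\E^{1/2}\|_\Lambda\le K\ez.
\]
\end{prop}

\begin{proof}
Let $\Lambda$ be large and write $\|\cdot\|=\|\cdot\|_\Lambda$. Fix $|I|\le N$, and put
\[
v=u_I,\qquad \X_I=\|\E_I^{1/2}\|,\qquad G=h\p v+R_I,
\]
so that $\Box v=\p_\mu G^\mu$. By the local theory, boundary terms at $t=1$ and contributions of the interval $t\le\Lambda+12$ are bounded by $K\ez$ in norm.

Choose $\psi=\psi(\rho)\in[0,1]$ smooth, equal to $1$ on each $Z_j(1)$ and supported in $\bigcup_jZ_j(2)$. We integrate
\[
t^{-2\Lambda-1}(\p_t+\psi\rho\p_r)|v|^2\quad\text{and}\quad t^{-2\Lambda-2}1_{Z_j(3)}S|v^i|^2
\]
by parts. Together with \eqref{good}, this gives the Hardy inequalities
\begin{gather}
\Lambda\|t^{-1}v\|\le C\|\p_tv+\psi\rho\p_rv\|+K\ez\le C\X_I+K\ez,\label{h1}\\
\Lambda\|t^{-1}1_{Z_j(3)}v^i\|\le C\|t^{-1}1_{Z_j(3)}(S-1)v^i\|+K\ez.\label{h2}
\end{gather}

\medskip
\noindent{\bf Step 1.} The slower waves. We claim that
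\begin{equation}\label{slow}
\mathcal S_I^2:=\sum_j\sum_{i<j}\|1_{Z_j(2)}\p v^i\|^2\le C\Lambda^{-2}\X_I^2+K\eta\X^2+K\ez^2.
\end{equation}
Fix $j\ge2$. Let $Y'$ be either $(S-1)v$ or $\Omega v$. By \eqref{good} and \eqref{h1},
\[
\|t^{-1}1_{Z_j}Y'\|\le C\X_I+K\ez.
\]
By Lemmas \ref{comm} and \ref{pair}, $PY'=\p_\mu R'^\mu$ with $|R'|\le K\eta\Theta|\p u|_N$.

Let $\lambda=\Lambda+\frac12$ and $Y=\tilde\psi(\rho)\beta(t)Y'$. Here $\tilde\psi$ equals $1$ on $Z_j(3)$ and is supported in $Z_j$, and $\beta$ increases from $0$ to $1$ on $[\lambda+10,\lambda+11]$. Moving derivatives off $Y'$ in the commutator with the cutoff, we find
\[
PY=\p_\mu H_1^\mu+f.
\]
Both $H_1$ and $f$ are supported in $Z_j$. For $t\ge\lambda+11$ they satisfy
\[
|H_1|+t|f|\le Ct^{-1}|Y'|+K\eta\Theta|\p u|_N.
\]
Here we used $|\p h|\le K\eta/t\le1/t$ on the support of $\tilde\psi'$.

Set $H=H_1+(\int_1^tf\,ds,0,0)$, so that $PY=\p_\mu H^\mu$. Hardy's inequality gives
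\[
\Big\|t^{1/2}\int_1^tf\,ds\Big\|_\lambda\le C\lambda^{-1}\|t^{3/2}f\|_\lambda.
\]
We also have $\theta\ge\lambda/t$, and $\theta^{-1/2}\Theta\le t^{-1/2}$ in $Z_j$. Therefore
\[
\|\theta^{-1/2}H\|_\lambda\le C\Lambda^{-1/2}\X_I+K\eta\X+K\ez.
\]
Proposition \ref{ghost} now shows that, for $i<j$,
\begin{equation}\label{tang}
\|t^{-1}1_{Z_j(3)}Y'^i\|\le C\Lambda^{-1}\X_I+K\eta\X+K\ez.
\end{equation}

It remains to recover $\p v^i$ from $Sv^i$ and $\Omega v^i$. In $Z_j(3)$ we have $\rho\ge c_i+d$. So by \eqref{id},
\[
|\p v^i|^2\le C\big(|\p_tv^i|^2-c_i^2|\nabla v^i|^2\big)+Ct^{-2}\big(|Sv^i|^2+|\Omega v^i|^2\big).
\]
Let $\phi=t^{-2\Lambda}\psi_1(\rho)$, where $\psi_1\ge0$ equals $1$ on $Z_j(2)$ and is supported in $Z_j(3)$. Multiply the equation of $v^i$ by $\phi v^i$. Up to boundary terms,
\[
\iint\phi\big(|\p_tv^i|^2-c_i^2|\nabla v^i|^2\big)=\frac12\iint(\Box_i\phi)|v^i|^2+\iint G^{\mu,i}\cdot\p_\mu(\phi v^i).
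\]
The first term on the right is at most $C\Lambda^2\|t^{-1}1_{Z_j(3)}v^i\|^2$, which we estimate by \eqref{h2} and \eqref{tang}. The second is at most $K\eta\X^2+K\ez^2$, by Lemma \ref{pair}, \eqref{h1} and $|\p v^i|\le[\p v]$. This proves \eqref{slow}.

\medskip
\noindent{\bf Step 2.} The multiplier. In $Z_j$ put $\kappa=2\jb q/c_j$, and define
\[
X=(1-\psi)\,t\p_t+\psi\,(S+\kappa\p_t)=X^\nu\p_\nu.
\]
Thus $X=t\p_t$ outside $\bigcup_jZ_j(2)$. We multiply $\Box v=\p_\mu G^\mu$ by $t^{-2\Lambda}(Xv+\frac12\psi v)$ and integrate. Up to boundary terms, the left side becomes
\begin{equation}\label{lin}
\iint t^{-2\Lambda}\Big(\frac{2\Lambda}tE_X+\mathcal K\Big)+\frac14\sum_i\iint\Box_i(t^{-2\Lambda}\psi)\,|v^i|^2.
\end{equation}
Here
\[
E_X=\sum_i\big(X^0E^i(v)+\psi r\,\p_tv^i\cdot\p_rv^i\big),
\]
and $\mathcal K$ is a quadratic form in $\p v$ with coefficients bounded by $C$.

Outside $\bigcup_jZ_j(1)$ we have $D\ge dt$, so $|\mathcal K|\le C\E_I$ there. In $Z_j(1)$, the contributions of $Sv$ and of $\frac12v$ to $\mathcal K$ are $\pm\frac12\sum_i(|\p_tv^i|^2-c_i^2|\nabla v^i|^2)$, and they cancel. What remains is
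\[
\mathcal K=\kappa'(q)\sum_i\big(c_jE^i(v)+c_i^2\p_tv^i\cdot\p_rv^i\big).
\]
The summand with $i=j$ equals $\frac{c_j}2\big(|(\p_t+c_j\p_r)v^j|^2+c_j^2r^{-2}|\Omega v^j|^2\big)$. Hence $|\mathcal K|\le C\E_I$ everywhere. By \eqref{h1}, the last term of \eqref{lin} is at most $C\X_I^2+K\ez^2$ in absolute value.

Next we bound $E_X$ from below in $Z_j(2)$. For $i>j$, the $i$-th summand is at least $(X^0-\psi r/c_i)E^i\ge C^{-1}tE^i$. For $i=j$ it equals
\[
\Big((1-\psi)t+\psi\frac{2\jb q-q}{c_j}\Big)E^j+\frac{\psi r}{2c_j}\Big(|(\p_t+c_j\p_r)v^j|^2+c_j^2r^{-2}|\Omega v^j|^2\Big).
\]
For $i<j$ it is at least $-Ct|\p v^i|^2$. Consequently, at every point,
\begin{equation}\label{pos}
t^{-1}E_X\ge C^{-1}\E_I-C\sum_j1_{Z_j(2)}\sum_{i<j}|\p v^i|^2.
\end{equation}

We turn to the right side. Put
\[
\mathcal P=\tfrac12h\p v\cdot\p v+R_I\cdot\p v,\qquad \mathcal P_X=\tfrac12(Xh)\p v\cdot\p v+(XR_I)\cdot\p v.
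\]
Since $h$ is symmetric, $G\cdot X\p v=X\mathcal P-\mathcal P_X$. Up to boundary terms, the right side therefore equals
\begin{equation}\label{nl}
\iint\Big(\p_\nu(t^{-2\Lambda}X^\nu)\mathcal P+t^{-2\Lambda}\big(\mathcal P_X-G\cdot p\big)-\tfrac12G^\mu\cdot\p_\mu(t^{-2\Lambda}\psi v)\Big),
\end{equation}
where $p_\mu=t^{2\Lambda}\p_\mu(t^{-2\Lambda}X^\nu)\p_\nu v$.

Everywhere, $X$ is a combination of $S$ and $\p_t$ with coefficients $O(1)$ and $O(D)$. So Lemma \ref{pair} gives $|\mathcal P|+|\mathcal P_X|\le K\eta\E$. In $Z_j(1)$,
\[
p=\p v+\kappa'(q)\,\zeta_j\otimes\p_tv-2\Lambda t^{-1}(Xv,0,0).
\]
By \eqref{good}, $\frac Dt|p|^2+[p]^2\le K\E_I$ there. The same bound is trivial elsewhere. Hence $|G\cdot p|\le K\eta\E$. The last term of \eqref{nl} is estimated by Lemma \ref{pair} and \eqref{h1}. Altogether, \eqref{nl} is at most $K\eta\X^2+K\ez^2$.

We combine this with \eqref{lin}, \eqref{pos} and \eqref{slow}, and obtain
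\[
\Lambda\X_I^2\le C\X_I^2+K\eta\X^2+K\ez^2.
\]
The constant $C$ depends neither on $N$ nor on $\Lambda$. Fix $\Lambda\ge2C$, sum over $|I|\le N$, and take $\eta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{ss33}

\noindent{\bf Bootstrap setting.} Let $\Lambda$ be given by Proposition \ref{top}. Let $J$ be an integer with $J\sigma\ge\Lambda+2$, and put $N=12J+12$. We shall take $\eta=C_1\ez$ in \eqref{bs}, with $C_1$ large.

\begin{prop}\label{improve}
If \eqref{bs} holds and $\eta$ is small, then $M_L(2T)\le K\ez$.
\end{prop}

\begin{proof}
By Proposition \ref{top} and the Sobolev inequality on $[t,t+1]\times\R^2$, we have $|\p u|_{N-2}\lesssim\ez t^{\Lambda+1/2}$. Hence
\begin{equation}\label{start}
M_{N-2}(t)\lesssim\ez t^{J\sigma}.
\end{equation}
We shall prove that, for $6\le k\le N-2$ and $t\le2T$,
\begin{equation}\label{desc}
M_{k-6}(t)\lesssim M_k^*(t):=\ez+\sup_{1\le s\le t}s^{-\sigma}M_k(s)+\int_1^ts^{-1-\delta}M_k(s)\,ds.
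\end{equation}
Since $\delta=2\sigma$, this turns a bound $M_k\lesssim\ez t^{l\sigma}$, with $l\ge1$ an integer, into $M_{k-6}\lesssim\ez t^{(l-1)\sigma}$. Starting from \eqref{start}, after $J$ steps we get $M_{N-2-6J}\lesssim\ez$. As $N-2-6J=L$, the proposition follows.

By Lemma \ref{pt} $iii)$, we already know that $\p u^i=\OO_3(t^{-\sigma}\Theta)$ where $\rho\ge c_1/4$ and $|\rho-c_i|\ge d$. Two regions remain.

\medskip
\noindent{\bf Step 1.} The region $\rho\le c_1/4$. Let $\phi=\phi(\rho)$ be smooth, equal to $1$ there, and supported in $B=\{\rho\le c_1/2\}$. Let $v=u_I^i$ with $|I|\le k-2$. In this step $\|\cdot\|$ is the $L^2_x$ norm. By \eqref{id},
\[
(c_i^2\delta^{ab}-t^{-2}x^ax^b)\p_a\p_bv=t^{-2}\big(2r\p_rv-2r\p_rSv+S^2v-Sv\big)-\Box_iv.
\]
On $B$ we have $|\Box_iv|\lesssim M_kt^{-2-2\delta}$ and $\rho^2\le c_i^2/4$. Since $\|\nabla^2f\|=\|\Delta f\|$, Lemma \ref{pt} $i)$ gives
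\begin{equation}\label{ell}
\|\nabla^2(\phi v)\|\lesssim t^{-1}\|1_B|\nabla u|_{|I|+1}\|+t^{-1-2\delta}M_k.
\end{equation}
The right side is $O(t^{-1}M_k)$. Therefore
\[
\|\nabla(\phi v)\|^2\le\|\phi v\|\,\|\nabla^2(\phi v)\|\lesssim t^{-1/2}M_k^2.
\]
On $c_1/4\le\rho\le c_1/2$ we know that $\p u=\OO_3(t^{-5/4})$. Together these give $\|1_B|\nabla u|_{k-3}\|\lesssim t^{-1/4}M_k$.

We insert this into \eqref{ell}, applied to $v$ and to $\p_av$. For $|I|\le k-5$, the function $f=\nabla(\phi v)$ then satisfies
\[
t^{-1}\|f\|+\|\nabla f\|+\|\nabla^2f\|\lesssim t^{-1-2\delta}M_k.
\]
Splitting $\hat f$ at $|\xi|=t^{-1}$ and $|\xi|=1$ gives
\[
\|f\|_{L^\infty}\lesssim t^{-1}\|f\|+\log^{1/2}(2+t)\|\nabla f\|+\|\nabla^2f\|.
\]
Hence $\nabla u=\OO_5(t^{-\sigma}\Theta)$ for $\rho\le c_1/4$. Integrating $\nabla Sv$ inwards from $\rho=c_1/4$, where Lemma \ref{pt} $i)$ applies, we bound $t^{-1}Sv$ in the same way for $|I|\le k-6$. By \eqref{id}, $\p u=\OO_6(t^{-\sigma}\Theta)$ in this region.

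\medskip
\noindent{\bf Step 2.} The component $u^j$ in $Z_j$. Let $v=u_I^j$ with $|I|\le k-4$, and let $W=(\p_t-c_j\p_r)(r^{1/2}v)$. By \eqref{id} and Lemma \ref{pt} $i)$,
\begin{equation}\label{W}
\p v=\zeta\otimes\p_rv+O(t^{-5/4}M_k),\qquad W=-(c_j+\rho)r^{1/2}\p_rv+O(t^{-3/4}M_k).
\end{equation}
Moreover,
\[
(\p_t+c_j\p_r)W=r^{1/2}\Box_jv+c_j^2r^{-3/2}\big(\Omega^2v+\tfrac14v\big).
\]
By Lemma \ref{pt} $i)$ and $iv)$,
\begin{equation}\label{tr}
|(\p_t+c_j\p_r)W|\lesssim M_k(t)\,t^{-1-\delta}\jb q^{-1/2-\delta}.
\end{equation}
Follow backwards the ray on which $q$ and $\omega$ are constant. There are two cases.
\begin{itemize}
\item The ray reaches $t=1$ inside $Z_j$. There $|q|\le4d$ and $|W|\lesssim\ez$.
\item The ray leaves $Z_j$ at the time $s=|q|/(4d)\ge1$. There Lemma \ref{pt} $iii)$ and \eqref{W} give
\[
|W|\lesssim s^{-3/4}M_k(s)\lesssim s^{-\sigma}M_k(s)\jb q^{-1/2-\delta}.
\]
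\end{itemize}
In both cases \eqref{tr} yields $|W|\lesssim M_k^*(t)\jb q^{-1/2-\delta}$. By \eqref{W}, $|\p v|\lesssim M_k^*(t)\Theta$. This completes the proof of \eqref{desc}.
\end{proof}

Choose $C_1$ larger than twice the constant of Proposition \ref{improve}, and then choose $\ez_0$ small. Let $\mathcal T$ be the set of $T\ge1$ for which the solution of \eqref{eqT} exists on $[1,2T]$ and satisfies $M_L(2T)\le C_1\ez$.

By the local theory, $1\in\mathcal T$ if $C_1$ is large. The set $\mathcal T$ is open in $[1,\infty)$, by Proposition \ref{improve} and continuous dependence on $T$. It is also closed. Indeed, \eqref{bs} keeps $\p u$ small and $\p^2u$ bounded, so all Sobolev norms are bounded on compact time intervals and we can pass to the limit in $T$.

Hence $\mathcal T=[1,\infty)$. The systems \eqref{eq} and \eqref{eqT} coincide for $t\le T$. So the solution of \eqref{eq} is global and satisfies $|\p u|_L\lesssim\ez\Theta$. This proves Theorem \ref{thm1}.\qed

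\section{Scattering}\label{s4}

We use the following consequence of the translation representation, which holds in all dimensions at least two.

\begin{lem}[See \cite{Ka}]\label{kat}
Let $c>0$ and $w\in C([1,\infty);H^1(\R^2))\cap C^1([1,\infty);L^2(\R^2))$. Suppose that, for some $\mathcal V\in L^2(\R\times\mathbb S^1)$,
\[
\|\p w(t)-r^{-1/2}(-c,\omega)\mathcal V(r-ct,\omega)\|_{L^2_x}\to0\quad\text{as }t\to\infty.
\]
Then there is a finite energy solution of $(\p_t^2-c^2\Delta)w_+=0$ with $\|\p(w-w_+)(t)\|_{L^2_x}\to0$.
\end{lem}

\noindent\emph{Proof of Theorem \ref{thm2}.} The estimates of Sect.~\ref{ss33} now hold for all times with $M_L\lesssim\ez$. Take $v=u^j$ in Step 2 there. By \eqref{tr}, $W$ has a limit $-2c_j\mathcal V_j(q,\omega)$ along each ray, and
\[
|\mathcal V_j|\lesssim\ez\jb q^{-1/2-\delta},\qquad |W+2c_j\mathcal V_j|\lesssim\ez t^{-\delta}\jb q^{-1/2-\delta}\quad\text{in }Z_j.
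\]
By \eqref{W}, in $Z_j$ we have
\[
|\p u^j-r^{-1/2}\zeta_j\otimes\mathcal V_j|\lesssim\ez\big(t^{-\delta}+\jb q/t\big)\Theta+\ez t^{-5/4}.
\]
The right side is $O(\ez t^{-\delta})$ in $L^2_x(Z_j)$. Outside $Z_j$ we have $|\p u^j|\lesssim\ez t^{-\sigma}\Theta$, and the $L^2_x$ norm of $r^{-1/2}\mathcal V_j$ there is $O(\ez t^{-\delta})$. Since $\Theta$ is bounded in $L^2_x$ on the support of $u$, the first assertion follows. Lemma \ref{kat} gives the second.\qed

\appendix
\section{Proof of Theorem \ref{thm3}}

The source $(\p_tv)^2$ has a total mass which does not decay. We show that this makes the energy of $u$ grow logarithmically. The reduction to one dimension by integrating over lines is classical; see \cite{Ra}. Constants in this appendix depend on $c$ and $\varphi$.

The solution is radial and is supported in $r\le ct+1$. Write $\tilde f(s)=\int f(s,x_2)\,dx_2$. The functions $\tilde u$ and $\tilde v$ solve one-dimensional wave equations with nonnegative sources. With $G=(\p_tv)^2$, d'Alembert's formula gives
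\begin{equation}\label{dal}
\p_t\tilde v(t,s)\ge\frac\ez2\tilde\varphi(s-ct),\qquad \p_t\tilde u(t,s)\ge\frac12\int_0^t\tilde G(\tau,s-t+\tau)\,d\tau.
\end{equation}

Let $s_0\ge2$. The strip $|x_1-s_0|\le1$ misses the circle of radius $r$ if $r<s_0-1$. Otherwise it meets this circle in a set of angular measure $O(r^{-1/2}\jb{r-s_0}^{-1/2})$. Hence, for radial $f$ supported in $r\le R$,
\begin{equation}\label{strip}
\Big|\int_{s_0-1}^{s_0+1}\tilde f(s)\,ds\Big|^2\lesssim\int_{s_0-1}^R\frac{dr}{\jb{r-s_0}}\ \int_{r\ge s_0-1}|f|^2\,dx.
\end{equation}

First take $f=\p_tv$ and $s_0=ct$. By \eqref{dal}, for large $t$,
\[
\int_{|r-ct|\le1}G\,dx\gtrsim\ez^2.
\]
Let $\tau$ be large, so that $c\tau-1>\tau+1$, and let $|s-\tau|\le1$. Then
\[
\tilde G(\tau,s)=2\int_s^\infty\frac{G\,r\,dr}{\sqrt{r^2-s^2}}\ge2\int_{|r-c\tau|\le1}G\,dr\gtrsim\frac{\ez^2}\tau.
\]
So \eqref{dal} gives $\p_t\tilde u(t,s)\gtrsim\ez^2\log t$ for $|s-t|\le1$ and large $t$. Next take $f=\p_tu$ and $s_0=t$ in \eqref{strip}. We obtain
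\begin{equation}\label{log}
\|\p_tu(t)\|_{L^2}^2\gtrsim\ez^4\log t
\end{equation}
for all $t\ge t_0$ in the interval of existence, where $t_0$ does not depend on $\ez$.

Let $a(t)=\int\p_tu\,dx$ and $b(t)=\int\p_tv\,dx$. Both are positive, and by the Cauchy--Schwarz inequality
\[
a'=\|\p_tv\|_{L^2}^2\gtrsim t^{-2}b^2,\qquad b'=\|\p_tu\|_{L^2}^2\gtrsim t^{-2}a^2\qquad(t\ge1).
\]
Let $T=\exp(A\ez^{-4})$ with $A$ large, and suppose that the solution exists on $[0,3T]$. By \eqref{log}, $b(T)\gtrsim AT$. Hence $a(2T)\gtrsim A^2T$ and $b(2T)\gtrsim AT$.

By comparison, on $[2T,3T]$ both $a$ and $b$ dominate the solution of $z'=c'T^{-2}z^2$ with $z(2T)=c'AT$. Here $c'>0$ does not depend on $A$ or $\ez$. This solution blows up at the time $2T+T/(c'^2A)$, which is less than $3T$ for large $A$. This contradiction proves the theorem.\qed

\end{document}
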